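\documentclass{scrartcl}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmabc}{Theorem}
\renewcommand{\thethmabc}{\Alph{thmabc}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fO}{\mathfrak{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\idx}[1]{\lvert#1\rvert}
\DeclareMathOperator{\Mat}{M}

\title{Enumerating invariant submodules using Hermite normal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

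\begin{document}
\maketitle

\vspace*{-4em}
\begin{abstract}
  \small
  We give a short proof of Rossmann's theorem which expresses the zeta
  function of the submodules invariant under a matrix over a ring of
  $S$-integers in terms of Dedekind zeta functions, and which determines its
  rightmost pole. The proof rests on an explicit bijection between Hermite
  normal forms and invariant submodules. It needs no $p$-adic integration, no
  general rationality theorem, and no resolution of singularities. It also
  shows that the exceptional factors in the formula are polynomials with
  integer coefficients, which answers a question of Rossmann.
\end{abstract}

{\renewcommand{\thefootnote}{}%
\footnotetext{\textit{Mathematics Subject Classification.} 11M41, 11S45, 15A21}}

\section{Introduction}

\paragraph{Counting invariant submodules.}
Let $k$ be a number field. All places in this article are non-Archimedean.
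For a place $v$, let $\fo_v$ be the valuation ring of the completion of $k$ at
$v$ and let $q_v$ be the size of its residue field. Fix a finite set $S$ of
places of $k$, the ring $\fo_S$ of $S$-integers, and a matrix
$A\in\Mat_n(\fo_S)$ with $n\ge1$. For $R=\fo_S$, or $R=\fo_v$ with
$v\notin S$, put
\[
  \zeta_{A,R}(s)=\sum_U\idx{R^n:U}^{-s},
\]
where $U$ runs over the $R$-submodules of finite index of $R^n$ with
$UA\subset U$. Rossmann~\cite{Ros17} determined $\zeta_{A,\fo_S}(s)$ up to
finitely many rational factors. Our aim is to obtain his theorem by row
reduction of triangular matrices.

\paragraph{Partitions and elementary divisors.}
Let $\bm\lambda=(\lambda_1\ge\dotsb\ge\lambda_r>0)$ be a partition of $m$.
Number the cells of its Young diagram $1,\dotsc,m$, going down the first
column, then down the second, and so on. Let $c(j)$ be the number of the column
containing the cell $j$; this is $(\bm\lambda^*)^{-1}(j)$ in the notation of
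\cite{Ros17}. Write $j^+$ for the right neighbour of $j$, if there is one.
Note that $j^+>j$ and that $j\mapsto j^+$ is strictly increasing. Let
$N_{\bm\lambda}$ be the $m\times m$ matrix with entries $1$ in the positions
$(j,j^+)$ and $0$ elsewhere. It is nilpotent, with Jordan blocks of sizes
$\lambda_1,\dotsc,\lambda_r$.

As a $k[X]$-module on which $X$ acts as $A$,
\begin{equation}
  \label{eq:rcf}
  k^n\cong\bigoplus_{i=1}^e\bigoplus_{l=1}^{r_i}k[X]/(f_i^{\lambda_{i,l}})
\end{equation}
for distinct monic irreducible polynomials $f_i$ and non-empty partitions
$\bm\lambda_i=(\lambda_{i,1},\dotsc,\lambda_{i,r_i})$. Let $m_i$ be the number
of cells of $\bm\lambda_i$ and let $c_i$ be its column function. Let
$k_i=k[X]/(f_i)$ and let $R_i$ be the integral closure of $\fo_S$ in $k_i$.
Thus $R_i$ is the ring of $S_i$-integers of $k_i$, where $S_i$ consists of the
places above $S$. Let $\zeta_{R_i}(s)=\prod_{w\notin S_i}(1-q_w^{-s})^{-1}$ be
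its Dedekind zeta function.

\paragraph{Main results.}
We give a new proof of the following.

\begin{thmabc}[{Rossmann \cite[Thm~A]{Ros17}}]
  \label{Thm:global}
  \quad
  \begin{enumerate}
  \item
    There exist places $v_1,\dotsc,v_\ell\notin S$ and
    $W_{v_1},\dotsc,W_{v_\ell}\in\QQ(X)$ with
    \begin{equation}
      \label{eq:global}
      \zeta_{A,\fo_S}(s)=\prod_{u=1}^{\ell}W_{v_u}(q_{v_u}^{-s})\cdot
      \prod_{i=1}^e\prod_{j=1}^{m_i}\zeta_{R_i}\bigl(c_i(j)s-j+1\bigr).
    \end{equation}
    Hence $\zeta_{A,\fo_S}(s)$ extends to a meromorphic function on $\CC$.
  \item
    Its abscissa of convergence is $\alpha:=\max(r_1,\dotsc,r_e)$.
  \item
    Its pole at $\alpha$ has order
    $\beta:=\sum_{i:\,r_i=\alpha}\lambda_{i,r_i}$.
  \end{enumerate}
\end{thmabc}

We deduce Theorem~\ref{Thm:global} from a local statement which holds at every
place $v\notin S$. Put
\[
  E_v(s)=\prod_{i=1}^e\,\prod_{w\mid v}\,\prod_{j=1}^{m_i}
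  \bigl(1-q_w^{\,j-1-c_i(j)s}\bigr)^{-1},
\]
where $w$ runs over the places of $k_i$ above $v$.

\begin{thmabc}
  \label{Thm:local}
  For each $v\notin S$, there exists $W_v\in\ZZ[X]$ with
  $\zeta_{A,\fo_v}(s)=W_v(q_v^{-s})E_v(s)$. For almost all $v$, we have
  $W_v=1$.
\end{thmabc}

The last assertion is \cite[Thm~5.1]{Ros17}. Whether $W_v$ always belongs to
$\ZZ[X]$ was asked in \cite[Rem.~5.6]{Ros17}; we know of no earlier answer for
general $A$.

\paragraph{Related work: the original proof.}
The only earlier proof of Theorem~\ref{Thm:global} known to us is that of
\cite{Ros17}. It has three substantial ingredients. The nilpotent case is
expressed as a $p$-adic integral, which is made monomial by a recursive
sequence of birational substitutions. The rationality of the exceptional
factors comes from general theorems on $p$-adic integrals, as in \cite{GSS88}.
To show that these factors affect neither $\alpha$ nor $\beta$, the proof uses
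du~Sautoy and Grunewald's analysis of cone integrals \cite{dSG00}, which
depends on resolution of singularities.

Here one bijection (Theorem~\ref{thm:bijection}) replaces all three. We retain
from \cite{Ros17} the passage to the fields $k_i$ and the numbering of cells by
columns; $N_{\bm\lambda}$ is the ``dual normal form'' of \cite[\S 4.1]{Ros17}.

\paragraph{Related work: canonical bases and orders.}
Our bijection normalises the coefficients of the relations satisfied by a basis
instead of the basis itself. This idea is familiar from Szekeres's canonical
bases for ideals of $\ZZ[X]$ \cite{Sze52} and from the canonical Hilbert--Burch
matrices of Conca and Valla \cite{CV08}. A different method, which filters
projective modules by an invertible ideal and goes back to Lustig, was
developed by Lynch \cite{Lyn23}. It recovers Rossmann's formula for the ideals
of $\ZZ[\![X]\!]$.

For semisimple $A$, Theorem~\ref{Thm:local} is a case of Solomon's first
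conjecture. Bushnell and Reiner \cite{BR80} proved that conjecture by reducing
zeta integrals to sums over Hermite normal forms. In \S\ref{s:proofs}, we sort
submodules by their span over a larger order, as is done in Lynch's algebraic
proof of the conjecture \cite{Lyn26} and in work on Quot schemes of singular
curves, see \cite[\S 7]{HJO26}. Those arguments use a maximal order, which does
not exist in $k[A]$ unless $A$ is semisimple. Our bijection supplies the
required description of the submodules over the larger order.

\paragraph{Overview.}
In \S\ref{s:standard}, we compare $A$ with the sum of a scalar and a nilpotent
matrix. The bijection is constructed in \S\ref{s:nilpotent}, and
Theorems~\ref{Thm:global}--\ref{Thm:local} follow in \S\ref{s:proofs}. In
\S\ref{s:app}, we read off the other lettered theorems of \cite{Ros17}.

\subsection*{\textit{Notation and prerequisites}}
Vectors are rows and endomorphisms act on the right. The $j$th row of a matrix
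$g$ is $g_j$. ``Almost all'' means all but finitely many. Besides
\eqref{eq:rcf}, the proofs of Theorems~\ref{Thm:global}--\ref{Thm:local} use
two textbook facts. First, $R_i$ is a finitely generated $\fo_S$-module and
$R_i\otimes_{\fo_S}\fo_v=\prod_{w\mid v}\fo_{i,w}$ for $v\notin S$, where
$\fo_{i,w}$ is the valuation ring of the completion of $k_i$ at $w$
\cite[Ch.~I, \S 4; Ch.~II, \S 3]{Ser79}. Second, $\zeta_{R_i}(s)$ converges
absolutely for $\mathrm{Re}(s)>1$ and extends meromorphically to $\CC$ with a
simple pole at $1$ \cite[Ch.~VII, \S 5]{Neu99}.

\section{Reduction to a scalar plus a nilpotent matrix}
\label{s:standard}

Let $\theta_i$ be the image of $X$ in $k_i$. Put
\[
  V=\bigoplus_{i=1}^e k_i^{m_i},\qquad
  L=\bigoplus_{i=1}^e R_i^{m_i},\qquad
  R=\prod_{i=1}^e R_i.
\]
The ring $R$, the scalar $\theta=(\theta_1,\dotsc,\theta_e)$, and
$N=(N_{\bm\lambda_1},\dotsc,N_{\bm\lambda_e})$ act on $V$ componentwise.

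\begin{prop}
  \label{prop:standard}
  We have $\theta\in R$. We may identify $k^n$ with $V$ in such a way that
  $A=\theta+N$ and, for some integer $d\ge1$,
  \begin{equation}
    \label{eq:sandwich}
    dL\subset\fo_S^n\subset L
    \qquad\text{and}\qquad
    dR[N]\subset\fo_S[A]\subset R[N].
  \end{equation}
\end{prop}
\begin{proof}
  Each $\theta_i$ is a root of the characteristic polynomial of $A$, so
  $\theta\in R$. As $\theta_i$ is a simple root of $f_i$, the map
  $k[X]\to k_i[Y]/(Y^a)$ given by $X\mapsto\theta_i+Y$ has kernel $(f_i^a)$.
  Comparing dimensions, we see that it is onto. Thus \eqref{eq:rcf} gives an
  isomorphism $k^n\to V$ under which $A=\theta+N$. After multiplying it by a
  positive integer, we have $\fo_S^n\subset L$.

  The inclusion $k[A]\subset\prod_ik_i[N_{\bm\lambda_i}]$ is an equality, since
  both sides have dimension $\sum_i\deg(f_i)\lambda_{i,1}$ over $k$. Hence $L$
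  and $R[N]$ are finitely generated $\fo_S$-submodules of $k^n$ and $k[A]$,
  respectively. Take $d$ to be a common denominator of their generators.
\end{proof}

\section{The nilpotent case: a bijection}
\label{s:nilpotent}

In this section, $\bm\lambda$ is a single partition of $m$ and
$N=N_{\bm\lambda}$. Let $\fO$ be a discrete valuation ring with fraction field
$K$, uniformiser $\pi$, and residue field of finite size $q$. Let $T$ be the
group of invertible upper triangular $m\times m$ matrices over $K$. A matrix is
\textbf{integral} if its entries lie in $\fO$.

Fix representatives for $\fO/\pi\fO$ and call them digits. A matrix $z\in T$ is
a \textbf{Hermite matrix} if, for each $j$, we have $z_{jj}=\pi^{a_j}$ with
$a_j\ge0$ and every entry above $z_{jj}$ has the form
$\sum_{0\le l<a_j}x_l\pi^l$ with digits $x_l$. These sums represent each
residue class modulo $\pi^{a_j}$ exactly once. Let $\cH$ be the set of Hermite
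matrices.

\begin{thm}
  \label{thm:bijection}
  There is a map $T\to T$, $z\mapsto\hat z$, given by polynomials over $\ZZ$ in
  the entries of $z$, with the following properties.
  \begin{enumerate}
  \item $\det(\hat z)=\prod_{j=1}^m z_{jj}^{c(j)}$.
  \item $\hat zN\hat z^{-1}=zN$.
  \item The map $z\mapsto\fO^m\hat z$ is a bijection from $\cH$ onto the set of
    $N$-invariant submodules of finite index of $\fO^m$.
  \end{enumerate}
\end{thm}

We first explain how this counts submodules.

\begin{cor}
  \label{cor:count}
  Let $E(s)=\prod_{j=1}^m(1-q^{j-1-c(j)s})^{-1}$.
  \begin{enumerate}
  \item $\sum_{z\in\cH}\idx{\fO^m:\fO^m\hat z}^{-s}=E(s)$.
  \item If $z$ is restricted to one residue class of matrices modulo $\pi^b$,
    where $b\ge0$, then the sum belongs to $\ZZ[q^{-s}]\cdot E(s)$.
  \end{enumerate}
\end{cor}
\begin{proof}
  By Theorem~\ref{thm:bijection}(i), the summand is $\prod_jq^{-c(j)a_js}$. The
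  columns of $z$ are chosen independently, so either sum is a product over the
  columns. There are $q^{(j-1)a}$ choices for column $j$ with $a_j=a$, which
  gives (i).

  In (ii), let $a\ge b$. Then the diagonal entry vanishes modulo $\pi^b$, and
  the residue class prescribes exactly the first $b$ digits of each entry above
  it. So the number of choices is either $0$ for all $a\ge b$ or
  $q^{(j-1)(a-b)}$ for all $a\ge b$. In both cases, multiplying the series for
  column $j$ by $1-q^{j-1-c(j)s}$ gives an element of $\ZZ[q^{-s}]$.
\end{proof}

\paragraph{Strategy.}
We divide a triangular basis matrix $g$ by a shifted copy of itself. The
quotient turns out to be integral precisely when the rows of $g$ span an
invariant submodule of $\fO^m$. We then row reduce the quotient.

\subsection{Shifting triangular matrices}

For $g\in T$, define $\varphi(g)$ by
\[
  \varphi(g)_{ij}=
  \begin{cases}
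    g_{i^+j^+} & \text{if $i^+$ and $j^+$ both exist,}\\
    \delta_{ij} & \text{otherwise.}
  \end{cases}
\]
Since $j\mapsto j^+$ is strictly increasing, $\varphi(g)\in T$. Since $j^+>j$,
\begin{equation}
  \label{eq:rows}
  \text{rows $j,\dotsc,m$ of $\varphi(g)$ depend only on rows
    $j+1,\dotsc,m$ of $g$.}
\end{equation}
Moreover,
\begin{equation}
  \label{eq:shift}
  \varphi(g)N=Ng.
\end{equation}
Indeed, both sides have the entry $g_{i^+j^+}$ in position $(i,j^+)$ whenever
$i^+$ and $j^+$ exist, and zeros elsewhere. For $Ng$, this uses that a cell $l$
not of the form $j^+$ lies in the first column of the diagram, so that $l<i^+$
and $g_{i^+l}=0$.

\begin{lemma}
  \label{lem:hat}
  For each $z\in T$, the equation
  \begin{equation}
    \label{eq:lang}
    g=z\,\varphi(g)
  \end{equation}
  has a unique solution $g=:\hat z$ in $T$. Its entries are polynomials over
  $\ZZ$ in those of $z$, and it satisfies
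  Theorem~\ref{thm:bijection}\textup{(i)--(ii)}. Furthermore, $\fO^m\hat z$ is
  an $N$-invariant submodule of $\fO^m$ if and only if $z$ is integral.
\end{lemma}
\begin{proof}
  By \eqref{eq:rows}, row $j$ of \eqref{eq:lang} expresses $g_j$ polynomially
  in terms of $z_j$ and $g_{j+1},\dotsc,g_m$. Working upwards from the last
  row, we obtain a unique upper triangular solution. Its diagonal entry
  $g_{jj}=z_{jj}z_{j^+j^+}\dotsm$ is the product of the $z_{ll}$ over the cell
  $j$ and the cells to its right. So $z_{ll}$ occurs in $c(l)$ diagonal
  entries, which gives $g\in T$ and (i). By \eqref{eq:shift}, we have
  $gN=z\varphi(g)N=zNg$, which is (ii).

  Finally, $\fO^mg$ is an $N$-invariant submodule of $\fO^m$ if and only if $g$
  and $gNg^{-1}=zN$ are both integral. They are so if $z$ is integral.
  Conversely, column $j$ of $z$ equals column $j^+$ of $zN$ if $j^+$ exists,
  and it equals column $j$ of $z\varphi(g)=g$ otherwise.
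\end{proof}

\subsection{Proof of Theorem~\ref{thm:bijection}}

Only (iii) remains. By Lemma~\ref{lem:hat}, the map takes values in the stated
set. Let $U\subset\fO^m$ be an $N$-invariant submodule of finite index. We must
show that there is exactly one $g\in T$ with $U=\fO^mg$ for which
$z=g\varphi(g)^{-1}$ is a Hermite matrix.

Let $U_j$ consist of the vectors in $U$ whose first $j-1$ coordinates vanish.
Each $U_j/U_{j+1}$ is free of rank one, and $U=\fO^mg$ if and only if each row
$g_j$ lies in $U_j$ and generates this quotient. For all such $g$, the matrix
$z$ is integral by Lemma~\ref{lem:hat}.

We choose the rows of $g$ from the bottom up. Suppose that $g_{j+1},\dotsc,g_m$
have been fixed. By \eqref{eq:rows} and triangularity, this fixes rows
$j,\dotsc,m$ of $\varphi(g)^{-1}$. Hence $z_j,\dotsc,z_m$ are the images of
$g_j,\dotsc,g_m$ under a linear map which does not depend on the remaining
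choices. Given one candidate $g_j$, all candidates are uniquely of the form
\[
  ug_j+\sum_{l>j}b_lg_l\qquad(u\in\fO^\times,\ b_l\in\fO),
\]
and this choice replaces $z_j$ by $uz_j+\sum_{l>j}b_lz_l$. Exactly one $u$
makes the $j$th entry of this vector a power of $\pi$. Then exactly one
$b_{j+1}$ makes the next entry one of our representatives modulo $z_{j+1,j+1}$,
and so on up to $b_m$. Thus exactly one choice of $g_j$ gives row $j$ of $z$
the required form, and the theorem follows by descending induction on $j$.
\qed

\begin{rem}
  The map $\varphi$ extracts a lower right block, relabels it, and pads it with
  an identity matrix. It is therefore an endomorphism of $T$, and
  $g\mapsto g\varphi(g)^{-1}$ is an analogue of Lang's map \cite{Lan56}. As
  $\varphi^{\lambda_1}$ is trivial,
  $\hat z=z\,\varphi(z)\dotsm\varphi^{\lambda_1-1}(z)$. For example, taking
  $\bm\lambda=(3)$, each ideal of finite index of $\fO[X]/(X^3)$ is the row
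  span of
  \[
    \hat z=
    \begin{bmatrix}
      z_{11}z_{22}z_{33} & z_{11}z_{23}+z_{12}z_{33} & z_{13}\\
      0 & z_{22}z_{33} & z_{23}\\
      0 & 0 & z_{33}
    \end{bmatrix}
  \]
  for a unique Hermite matrix $z$, with respect to the basis $(1,X,X^2)$.
\end{rem}

\section{Proofs of Theorems~\ref{Thm:global}--\ref{Thm:local}}
\label{s:proofs}

We return to the notation of \S\ref{s:standard}.

\begin{proof}[Proof of Theorem~\ref{Thm:local}]
  Tensoring $R$ and $L$ with $\fo_v$ gives
  \[
    R_v=\prod_{i}\prod_{w\mid v}\fo_{i,w}
    \qquad\text{and}\qquad
    L_v=\bigoplus_{i}\bigoplus_{w\mid v}\fo_{i,w}^{m_i},
  \]
  and the inclusions \eqref{eq:sandwich} persist. Let $\cH_v$ be the set of
  families $z=(z_{i,w})$, where $z_{i,w}$ is an $m_i\times m_i$ Hermite matrix
  over $\fo_{i,w}$, and define $\hat z$ componentwise. An $R_v$-submodule of
  $L_v$ is the direct sum of its components. By Theorem~\ref{thm:bijection},
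  the $R_v[N]$-submodules of finite index of $L_v$ are therefore the
  $L_v\hat z$ for $z\in\cH_v$, without repetition. By
  Corollary~\ref{cor:count}(i),
  \[
    \sum_{z\in\cH_v}\idx{L_v:L_v\hat z}^{-s}=E_v(s).
  \]
  If $d$ is a unit of $\fo_v$, then $\fo_v^n=L_v$ and $\fo_v[A]=R_v[N]$, so
  $\zeta_{A,\fo_v}(s)=E_v(s)$.

  Now let $v\notin S$ be arbitrary, and let $U\subset\fo_v^n$ be an
  $A$-invariant submodule of finite index. Then $U\cdot R_v[N]=L_v\hat z$ for a
  unique $z\in\cH_v$. As $dR_v[N]\subset\fo_v[A]$, we have
  $dL_v\hat z\subset U\subset L_v\hat z$. Hence $U=P\hat z$, where $P$ is one
  of the finitely many $\fo_v$-modules with $dL_v\subset P\subset L_v$.

  Since $\hat z$ is $R_v$-linear and $\hat zN\hat z^{-1}=zN$, a pair $(P,z)$
  arises in this way if and only if
  \begin{equation}
    \label{eq:conditions}
    P\hat z\subset\fo_v^n,\qquad
    P(\theta+zN)\subset P,\qquad
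    P\cdot R_v[zN]=L_v.
  \end{equation}
  Both $P$ and $\fo_v^n$ contain $dL_v$, so these conditions can be tested in
  $L_v/dL_v$. As $\hat z$ is given by polynomials over $\ZZ$, for fixed $P$
  they depend only on $z$ modulo $d$. From
  $\idx{L_v:P\hat z}=\idx{L_v:P}\,\idx{L_v:L_v\hat z}$, we obtain
  \[
    \zeta_{A,\fo_v}(s)=\idx{L_v:\fo_v^n}^{s}\,\sum_P\idx{L_v:P}^{-s}
    \sum_{\substack{z\in\cH_v\\ \text{\eqref{eq:conditions} holds}}}
    \idx{L_v:L_v\hat z}^{-s}.
  \]
  The inner sum runs over finitely many residue classes modulo $d$. Apply
  Corollary~\ref{cor:count}(ii) to each component of each class. As every $q_w$
  is a power of $q_v$, we find that $\zeta_{A,\fo_v}(s)/E_v(s)$ is a Laurent
  polynomial over $\ZZ$ in $q_v^{-s}$. It is also a power series in $q_v^{-s}$,
  and hence a polynomial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:global}]
  By the Chinese remainder theorem, submodules of finite index of $\fo_S^n$
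  correspond to families of submodules of finite index of the $\fo_v^n$
  ($v\notin S$), almost all of index $1$. Indices multiply, and invariance can
  be checked place by place. Thus
  $\zeta_{A,\fo_S}(s)=\prod_{v\notin S}\zeta_{A,\fo_v}(s)$ as formal Dirichlet
  series, and Theorem~\ref{Thm:local} gives (i).

  The columns of the diagram of $\bm\lambda_i$ have at most $r_i$ cells. Hence
  $j\le r_ic_i(j)$, with equality precisely for the $\lambda_{i,r_i}$ cells in
  the last row. It follows that $c_i(j)\alpha-j+1\ge1$ for all $(i,j)$, with
  equality for exactly $\beta$ pairs. So the double product in
  \eqref{eq:global} converges absolutely for $\mathrm{Re}(s)>\alpha$. At
  $s=\alpha$, exactly $\beta\ge1$ of its factors have a simple pole and the
  others take positive values.

  As the $W_v$ are polynomials, (ii) and (iii) follow once we know that
  $W_v(q_v^{-\alpha})\ne0$. Since $j-1-c_i(j)\alpha\le-1$, the series $E_v(s)$
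  converges at $\alpha$. Therefore so does
  $\zeta_{A,\fo_v}(s)=W_v(q_v^{-s})E_v(s)$. This series has non-negative
  coefficients and constant term $1$, whence
  $W_v(q_v^{-\alpha})E_v(\alpha)\ge1$.
\end{proof}

\section{Applications}
\label{s:app}

For completeness, we derive \cite[Thms~B--D]{Ros17}. As in
\cite[\S 5]{Ros17}, they follow by inspecting $E_v(s)$. Any matrix over $k$ has
entries in $\fo_S$ for some finite $S$. We use the standard fact that, in any
extension of number fields, infinitely many places split completely.

\begin{cor}
  Let $A\in\Mat_n(k)$, and let $\gamma_i(v)$ be the number of places of $k_i$
  above $v$.
  \begin{enumerate}
  \item
    For almost all $v$, the substitution $q_v\to q_v^{-1}$ in the formula
    $\zeta_{A,\fo_v}(s)=E_v(s)$ multiplies it by
    \[
      \prod_{i=1}^e(-1)^{m_i\gamma_i(v)}\,
      q_v^{\deg(f_i)\left(\binom{m_i}{2}-s\sum_jc_i(j)\right)}.
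    \]
  \item
    For almost all $v$, the function $\zeta_{A,\fo_v}(s)$ has a pole at zero.
    This pole is simple for almost all $v$ if and only if $A-a1_n$ is nilpotent
    for some $a\in k$.
  \item
    Two nilpotent matrices over $k$ are similar if and only if their zeta
    functions over $\fo_v$ agree for almost all $v$, and if and only if their
    zeta functions over $\fo_S$ are defined and agree for some finite $S$.
  \end{enumerate}
\end{cor}
\begin{proof}
  (i) Inverting $x$ multiplies $(1-x)^{-1}$ by $-x$, and
  $\prod_{w\mid v}q_w=q_v^{\deg(f_i)}$ if $v$ is unramified in $k_i$.

  (ii) Exactly the factors of $E_v(s)$ with $j=1$ have a pole at zero, so the
  order is $\sum_i\gamma_i(v)$. This equals $1$ for almost all $v$ if and only
  if $e=1$ and $k_1=k$.

  (iii) Each condition implies the next by Theorem~\ref{Thm:local} and the
  Euler product. Let $A$ be similar to $N_{\bm\lambda}$ and let $p$ be a large
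  rational prime which splits completely in $k$. The Euler factor of
  $\zeta_{A,\fo_S}(s)$ at $p$ is $F(p^{-s})^{-\idx{k:\QQ}}$, where
  $F(X)=\prod_j(1-p^{j-1}X^{c(j)})$. As $F(0)=1$, this factor determines $F$.
  The coefficient of $X$ in $F$ determines the length of the first column of
  $\bm\lambda$. After removing the factors with $c(j)=1$, the coefficient of
  $X^2$ determines the length of the second, and so on. Hence the last
  condition implies the first.
\end{proof}

\end{document}
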